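\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cvb}{\overline{cv}(F_N)}
\newcommand{\SC}{\mathcal SCurr(F_N)}
\newcommand{\rk}{\operatorname{\overline{rk}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Intersection form for subset currents]{The geometric intersection form for subset currents on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich and Lustig showed that translation length extends to a continuous pairing between the closure $\cvb$ of Outer space and the geodesic currents on $F_N$. We extend this pairing to all subset currents, so that it computes the free volume of finitely generated subgroups. The extension is continuous in the current. Its jump along a convergent sequence is at most the reduced rank of the current times the volume lost by the trees, and this bound is optimal.

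We also determine exactly the points of joint continuity. In particular, the theorem of Kapovich and Lustig holds on a dense invariant convex cone of subset currents which contains the geodesic currents.
\end{abstract}

\maketitle

\section{Introduction}

Lengths and intersection numbers of curves on a surface are best understood as continuous functions on a completion of the set of curves, such as Thurston's measured laminations or Bonahon's geodesic currents \cite{Bo}. For a free group $F_N$ of rank $N\ge2$, the place of Teichm\"uller space is taken by Outer space $cv(F_N)$ \cite{CV}. Its closure $\cvb$ consists of the minimal very small actions on $\R$-trees \cite{BF,CL}. Kapovich and Lustig \cite[Theorem A]{KL} proved that the translation length $\|g\|_T$ extends to a jointly continuous \emph{intersection form} on $\cvb\times Curr(F_N)$.

Later work has varied the group and the action. For instance, Erlandsson, Parlier and Souto \cite{EPS} and Cantrell and Reyes \cite{CR} extend large classes of length functions on hyperbolic groups to geodesic currents. Attempts to change the space of currents have met obstructions. There is no continuous pairing for relative currents \cite{GH}, and a similar difficulty arises when elements are replaced by subgroups.

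The space $\SC$ of \emph{subset currents}, introduced by Kapovich and Nagnibeda \cite{KN}, consists of the invariant Radon measures on the space of closed subsets $S\subseteq\partial F_N$ with at least two points. Geodesic currents are those carried by two-point sets. Every nontrivial finitely generated subgroup $H$ has a counting current $\eta_H$, and there is a continuous linear functional $\rk$ with $\rk(\eta_H)=\operatorname{rank}(H)-1$. Kapovich and Nagnibeda constructed a co-volume form on $cv(F_N)\times\SC$ and showed that, for $N\ge3$, it has no continuous extension to $\cvb\times\SC$. They asked whether co-volume extends continuously to $\SC$ when the boundary tree is fixed.

We show that the intersection form has a canonical extension to $\cvb\times\SC$, and we find both the size and the location of its discontinuities. An \emph{edge} of an $\R$-tree is a maximal open arc without branch points, and it is \emph{free} if its stabilizer is trivial. Let $T_H$ be the minimal $H$-invariant subtree of $T$. The \emph{free volume} $\vol_T(H)$ is the total length of the $H$-orbits of free edges of the $H$-tree $T_H$. By convention it is $0$ if $H$ fixes a point, and $\|g\|_T$ if $H=\langle g\rangle$. For simplicial trees this notion is due to Clay and Pettet \cite{CP}. Put $\vol(T)=\vol_T(F_N)$.

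\begin{theor}\label{A}
Let $N\ge2$. There is a unique map
\[
\ip{\ }{\ }:\cvb\times\SC\to\R_{\ge0}
\]
which is continuous and $\R_{\ge0}$-linear in the second argument and satisfies $\ip{T}{\eta_H}=\vol_T(H)$ for all $T$ and $H$. It is homogeneous in the first argument and $Out(F_N)$-invariant.

If $(T_n,\mu_n)\to(T,\mu)$ and $\vol(T_n)\to\vol(T)-\Delta$, then every limit point of $\ip T\mu-\ip{T_n}{\mu_n}$ lies in the interval
\[
[\,0,\ \rk(\mu)\,\Delta\,].
\]
For no $N$ can $\rk(\mu)$ be replaced here by $c\rk(\mu)$ with $c<1$.
\end{theor}

Since $\rk$ vanishes on geodesic currents, Theorem~\ref{A} contains the theorem of Kapovich and Lustig. Our proof does not use their theorem. The consequences for the question of Kapovich and Nagnibeda are given in Remark~\ref{KNq}.

An oriented free edge $e$ of $T$ determines a closed and open set $U_e\subseteq\partial F_N$. It consists of the limits of sequences $g_j$ that send a base point into the half-tree to which $e$ points. We say that $\xi\in\partial F_N$ \emph{lies over} $v\in T$ if $d(v,g_jK)\to0$ for some compact arc $K\subseteq T$ and some $g_j\to\xi$. The stabilizer of $\xi$, which is trivial or cyclic, is denoted by $F_\xi$.

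\begin{theor}\label{B}
The intersection form fails to be jointly continuous at $(T,\mu)$ if and only if there are an oriented free edge $e$ of $T$ and a point $\xi$ lying over the origin of $e$ such that
\[
\mu\{S:\xi\in S,\ S\cap U_e\ne\emptyset\}>0
\quad\text{and}\quad
\mu\{S:\xi\in S,\ S\not\subseteq\overline{F_\xi U_e}\}>0 .
\]
\end{theor}

Call $\mu$ \emph{diffuse} if $\mu\{S:\xi\in S,\ \#S\ge3\}=0$ for every $\xi\in\partial F_N$.

\begin{corol}\label{C}
\begin{enumerate}
\item The diffuse currents form a dense $Out(F_N)$-invariant convex cone in $\SC$ which contains $Curr(F_N)$. The form is jointly continuous at $(T,\mu)$ for every $T\in\cvb$ and every diffuse $\mu$.
\item The form is jointly continuous at all points of $\{T\}\times\SC$ if and only if one of the following holds: $\vol(T)=0$; or $T$ is simplicial with trivial edge stabilizers, and each nontrivial vertex stabilizer is cyclic and transitive on the incident edges.
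\end{enumerate}
\end{corol}

The second class of trees in (2) is the open set studied by Guirardel \cite{Gu}.

Section~\ref{s:approx} constructs the form. Its two estimates are modelled on the Uniform Scaling Approximation of \cite{KL} and on bounded back-tracking \cite{GJLL}. The approximating functionals are inspired by geometric trees \cite{GL}; compare also the quotient volume of Algom-Kfir \cite{AK}. The optimal constant uses an ordering argument from the proof of the Hanna Neumann conjecture by Mineyev and Dicks \cite{Mi,Di}. The orders come from one-relator groups, as in the work of Helfer--Wise and Louder--Wilton \cite{HW,LW}. Theorem~\ref{A} is proved in Section~\ref{s:A}, and Theorem~\ref{B} and Corollary~\ref{C} in Section~\ref{s:B}.

\section{Trees, subset currents and walls}

We write $F=F_N$. The letter $H$ always denotes a nontrivial finitely generated subgroup. A point $\xi\in\partial F$ is \emph{periodic} if $F_\xi\neq1$.

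\subsection{Very small trees}
On $\cvb$ the length function topology agrees with the equivariant Gromov--Hausdorff topology \cite{Pa}. We use three standard facts.
\begin{itemize}
\item[(T1)] In a very small tree, $g$ and $g^k$ have the same fixed set for $k\neq0$.
\item[(T2)] In a free action, the axes of non-commuting elements $g,h$ overlap in length at most $\|g\|+\|h\|$.
\item[(T3)] If $g$ and $h$ move both endpoints of an arc $I\subseteq T\in\cvb$ by less than $|I|/20$, then they commute.
\end{itemize}
In (T3) the commutator fixes the midpoint of $I$. This settles the case of free actions, and the general case follows because the hypothesis is open.

A tree $T\in\cvb$ has finitely many orbits of free edges. Collapsing the components of their complement gives a simplicial tree $\Sigma$ with trivial edge stabilizers; see \cite{Le,GL}.

\subsection{Subset currents}
A \emph{chart} is a simplicial tree $X$ with a free minimal action of $F$ and edges of length $1$. Vertices of valence two are allowed. We identify $\partial X$ with $\partial F$ and write $X_S$ for the convex hull of $S$. For $K\subseteq X$ put $\mu(K)=\mu\{S:K\subseteq X_S\}$. The following facts are from \cite{KN}.

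We have $\mu_n\to\mu$ if and only if $\mu_n(K)\to\mu(K)$ for all finite subtrees $K$. The counting current is $\eta_H=\sum_{gH\in F/H}\delta_{g\partial H}$, and $\eta_H(K)$ is the number of lifts of $K\to X/F$ to the \emph{core} $X_H/H$. The \emph{rational} currents $\lambda\eta_H$ are dense \cite[Theorem 5.8]{KN}. Summing over representatives of the orbits of vertices $y$ and of edges $\sigma$, put
\[
|\mu|=\sum_y\mu(y),\qquad \rk(\mu)=\sum_\sigma\mu(\sigma)-|\mu| .
\]

Suppose that $\mu_n\to\mu$, and that the Borel sets $A_n$ lie in a fixed compact set and accumulate only in a closed set $A$. Then
\begin{equation}\label{port}
\limsup\mu_n(A_n)\le\mu(A).
\end{equation}

\begin{lem}\label{rec}
Let $a\ne1$, and let $O\subseteq\partial F\smallsetminus\{a^{\pm\infty}\}$ be compact and open. Then $\mu$-almost every $S$ which contains $a^{+\infty}$ and meets $O$ also meets $a^jO$ for infinitely many $j$ of each sign. In particular, almost every $S$ containing $a^{+\infty}$ contains $a^{-\infty}$.
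\end{lem}

\begin{proof}
Let $A$ be the set of these $S$. The hulls of the members of $\bigcup_{j\ge0}a^{-j}A$ have a common vertex on the axis of $a$, so this union has finite measure. Hence every wandering subset of $A$ is null, and Poincar\'e recurrence applies.
\end{proof}

\subsection{Walls}
Consider surjective equivariant maps $f:X\to T$ to $\R$-trees which are linear on edges. Topologize them by pointwise convergence of $d(fu,fu')$, for $u,u'\in X$. Let $\mathcal M_0$ be the set of maps whose target is free and simplicial, though not necessarily minimal, and let $\mathcal M$ be its closure. If $T_n\to T$ in $\cvb$, then every $f:X\to T$ is a limit of maps $f_n:X\to T_n$. In particular $f\in\mathcal M$.

A point $x\in T$ is \emph{generic} if it is neither a branch point nor the image of a vertex. This excludes countably many points. The \emph{wall} $W_x$ is the set of midpoints of the edges whose images contain $x$. Let $Y\subseteq X$ be a subtree without leaves. A finite set of edge midpoints of $Y$ is \emph{essential} in $Y$ if it is not the coboundary of a finite set of vertices of $Y$. A disjoint union of finitely many inessential sets is inessential.

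\begin{lem}\label{walls}
Let $T$ be free simplicial or belong to $\cvb$. Let $D$ be the union of the free edges of $T_H$, understood to be empty if $H$ is elliptic and to be the axis if $H$ is cyclic and hyperbolic. With countably many exceptions, $x\in D$ if and only if $W_x\cap X_H$ is finite and essential in $X_H$.
\end{lem}

\begin{proof}
Let $x\in D$ be generic. An arc contains $hx$ for only finitely many $h\in H$, so $W_x\cap X_H$ is finite. It is essential because $x$ lies on the axis of an element of $H$.

Conversely, let $W_x\cap X_H$ be finite and essential. Each side of $x$ contains the image of a half-tree of $X_H$, and hence two points $fy$ and $hfy$ with $1\neq h\in H$. If $T_H$, or a fixed point of $H$, missed one side, then the corresponding $h$ would fix the common projection of these two points, and so would fix $x$. This is impossible, since $W_x\cap X_H$ is finite and nonempty. Thus $H$ is not elliptic and $x\in T_H$.

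If two such points give the same set $W_x\cap X_H$, then no vertex of $X_H$ is mapped to the region between them. As $T_H\subseteq f(X_H)$, the arc joining them has no branch point of $T_H$. There are countably many finite sets of midpoints, so with countably many exceptions $x$ lies in an edge of $T_H$. The stabilizer of $x$ in $H$ is trivial, so $x\in D$.
\end{proof}

\section{Uniform approximation and back-tracking}\label{s:approx}

Fix a chart $X$. Let $f:X\to T$ belong to $\mathcal M$, and let $r\ge0$ be an integer. An \emph{$r$-block} of $x$ is a component of the closed $r$-neighborhood of $W_x$.

\begin{defn}
For an edge $\sigma$ and a generic $x\in f(\sigma)$, let $C$ be the $r$-block containing the midpoint of $\sigma$. Let $\chi=1$ if $C\cap X_S$ is bounded and $C\cap W_x\cap X_S$ is essential in $X_S$, and let $\chi=0$ otherwise. Summing over representatives of the orbits of edges, put
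\begin{align*}
\Phi_r(f,\mu)&=\sum_\sigma\int_{f(\sigma)}\int_{\{S:\,\sigma\subseteq X_S\}}
\frac{\chi}{\#(C\cap W_x\cap X_S)}\,d\mu(S)\,dx,\\
V_r(f)&=\sum_\sigma\int_{f(\sigma)}\frac{dx}{\#(C\cap W_x)} .
\end{align*}
\end{defn}

For $f\in\mathcal M_0$ all walls are finite. Then $V_r(f)$ is the integral over $T/F$ of the number of $r$-blocks. Likewise $\Phi_r(f,\eta_H)$ is the integral over $T/H$ of the number of $r$-blocks $C$ for which $C\cap W_x\cap X_H$ is essential.

\begin{lem}\label{cont}
The functions $\Phi_r$ and $V_r$ are continuous on $\mathcal M\times\SC$ and on $\mathcal M$.
\end{lem}

\begin{proof}
Define $\Phi_{r,M}$ by also requiring that the subtree $C\cap X_S$ have at most $M$ vertices. In a tree without leaves, a finite set of vertices lies in the convex hull of its coboundary. So the new integrand depends only on the traces of $W_x$ and $X_S$ on a fixed ball. The set of $x$ inducing a given nontrivial partition $P\sqcup Q$ of the vertices of that ball has measure equal to the distance between the hulls of $f(P)$ and $f(Q)$. Hence $\Phi_{r,M}$ is continuous.

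Let $b_r(f)$ be the largest total length of $f(B(y,r))$, over all vertices $y$. For $f\in\mathcal M_0$, exchanging sum and integral gives
\begin{equation}\label{mass}
\int_{T/H}\#\{\text{vertices }y\in X_H: d(y,W_x)\le r\}\,dx\le b_r(f)\,|\eta_H| .
\end{equation}
Therefore $0\le\Phi_{r,M'}-\Phi_{r,M}\le b_r(f)|\mu|/M$ for $M'\ge M$, first on a dense set and then everywhere. So $\Phi_{r,M}\to\Phi_r$ locally uniformly. For $V_r$, take $H=F$ and omit essentiality.
\end{proof}

For $f\in\mathcal M_0$ put $h_x=d(\cdot,W_x)$, and let $k_x(z)$ be the number of directions at $z\in X$ in which $h_x$ decreases. As the level rises from $0$, the sublevel sets of $h_x$ acquire no new components, and $k_x(z)$ components merge at $z$. Summing over orbits of vertices and midpoints, we obtain for $r<r'$
\begin{equation}\label{morse}
V_r(f)-V_{r'}(f)=\sum_{z\in X/F}\omega(z),\qquad
\omega(z)=\int_{\{x:\,r<h_x(z)\le r'\}}(k_x(z)-1)\,dx .
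\end{equation}

\begin{prop}[Uniform approximation]\label{unif}
For $f\in\mathcal M$ and $r<r'$,
\[
0\le\Phi_r(f,\mu)-\Phi_{r'}(f,\mu)\le2|\mu|\,\bigl(V_r(f)-V_{r'}(f)\bigr).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{cont} we may assume that $f\in\mathcal M_0$ and $\mu=\eta_H$. Consider an $r'$-block containing exactly $c\ge1$ of the $r$-blocks that meet $X_H$. If it is essential, so is one of these. Thus its contribution to $\Phi_r-\Phi_{r'}$ lies in $[0,c]$, and is $0$ if $c=1$. It is therefore at most $2(c-1)$.

Two components which meet $X_H$ can merge only at a point of $X_H$, by convexity. So the integral over $T/H$ of $\sum(c-1)$ is at most $\sum_{z\in X_H/H}\omega(z)$. A point of $X/F$ has at most $|\eta_H|$ preimages in $X_H/H$, and \eqref{morse} finishes the proof.
\end{proof}

Let $\Phi$ and $V$ be the decreasing limits of $\Phi_r$ and $V_r$. They are upper semicontinuous. Put $\beta_r=V_r-V$.

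\begin{prop}\label{exist}
\begin{enumerate}
\item Each $\Phi(f,\cdot)$ is continuous and linear.
\item If $T$ is free simplicial or belongs to $\cvb$, then $\Phi(f,\eta_H)=\vol_T(H)$. In the first case $V(f)$ is the total length of $T/F$, and in the second $V(f)=\vol(T)$.
\item If $(f_n,\mu_n)\to(f,\mu)$, then
\[
\limsup\bigl|\Phi(f,\mu)-\Phi(f_n,\mu_n)\bigr|\le2|\mu|\bigl(V(f)-\liminf V(f_n)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (3) follow from Lemma~\ref{cont} and the inequalities $\Phi_r-2|\mu|\beta_r\le\Phi\le\Phi_r$.

For (2), let $D$ be as in Lemma~\ref{walls}. The estimate \eqref{mass} holds with $D/H$ in place of $T/H$, so for almost every $x\in D$ all blocks meet $X_H$ in bounded sets. Write $\Phi_r(f,\eta_H)$ as a sum over the edges of $X_H/H$. Its integrand tends almost everywhere to $1/\#(W_x\cap X_H)$ on $D$, and to $0$ off $D$. By dominated convergence the limit is the length of $D/H$. The statement about $V$ is proved in the same way, since all finite walls are essential when $T$ is minimal.
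\end{proof}

\begin{defn}[Intersection form]
For $T\in\cvb$ put $\ip T\mu=\Phi(f,\mu)$. By the density of rational currents, this does not depend on $X$ or on $f:X\to T$.
\end{defn}

The same quantity $\beta_r$ controls back-tracking beyond scale $r$.

\begin{prop}[Back-tracking]\label{bbt}
Let $f\in\mathcal M_0$ and $u,u'\in X\cup\partial X$, and let $y$ be a vertex of the geodesic $[u,u']$. Then $f(B(y,r))$ comes within distance $\beta_r(f)$ of $[fu,fu']$.
\end{prop}

\begin{proof}
Moving $u$ and $u'$ to suitable vertices does not decrease the distance in question, so assume that they are vertices. Let $I$ be the bridge from $f(B(y,r))$ to $[fu,fu']$. For generic $x\in I$ the wall $W_x$ meets $[u,u']$ on both sides of $y$. Let $G_x$ be the gap containing $y$, and let $m(x)>r$ be the maximum of $h_x$ on $G_x$. At a maximum point we have $k_x\ge2$.

As $x$ moves away from $f(B(y,r))$, the gap grows and $h_x$ does not decrease on the earlier gap. So $I$ splits into finitely many intervals $I_i$ on which $m$ takes distinct constant values $m_i$, and all $x\in I_i$ have a common maximum point $z_i$. Hence
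\[
|I_i|\le\int_{\{x:\,h_x(z_i)=m_i\}}(k_x(z_i)-1)\,dx .
\]
Since the $m_i$ are distinct, \eqref{morse} gives $|I|\le\beta_r(f)$.
\end{proof}

\section{Two bounds by the reduced rank}

\begin{lem}\label{ray}
If $\xi$ is not periodic, then $\mu([y,\xi))\le\rk(\mu)$ for every ray $[y,\xi)$ in $X$.
\end{lem}

\begin{proof}
Fix $l\ge1$ and project the ray to $X/F$. Form the directed graph whose vertices and edges are the subpaths of the projection of lengths $2l$ and $2l+1$. The edges which occur infinitely often form a strongly connected graph, and this graph is not a cycle. So there is a cyclically reduced loop $w$ of length greater than $2l$, not a proper power, all of whose cyclic subpaths of length $2l+1$ occur in the ray.

The torsion-free one-relator group $F/\langle\!\langle w\rangle\!\rangle$ is left-orderable \cite{Br,Ho,BH}. Hence the edges of the cover $X/\langle\!\langle w\rangle\!\rangle$ have an invariant total order. No proper nonempty subword of a cyclically reduced relator is trivial in the one-relator group \cite{We}, so $w$ lifts to an embedded circle in this cover. The greatest edge of the circle gives a subpath $\gamma$ of the ray, of length $2l+1$, whose middle edge is strictly greater than its other edges. Here edges of $X$ are compared by their images in the cover.

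Delete from $X_H$ the middle edges of all translates of $\gamma$ contained in $X_H$. They form $\eta_H(\gamma)$ orbits. Given a finite component of what remains, choose a least deleted edge adjacent to it. The half of the corresponding translate of $\gamma$ which enters the component cannot leave it. So the component has more than $l$ vertices. In the core, therefore, at most $|\eta_H|/l$ of the remaining components are trees. Counting Euler characteristics gives
\[
\eta_H(\gamma)\le\rk(\eta_H)+|\eta_H|/l .
\]
By density this holds for $\mu$. Now let $l\to\infty$.
\end{proof}

Suppose that an invariant set of edges of $X$, called \emph{long}, has been chosen. For an oriented long edge $e$, let $U_e$ be the set of ends to which $e$ points. Let $X_e$ be the component of the complement of the open long edges which contains the origin of $e$, and let $G_e$ be its stabilizer. Distinct components have disjoint boundaries, so $F_\xi\le G_e$ for $\xi\in\partial X_e$. Put
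\[
\ell_e(\mu)=\mu\{S: S\text{ meets both }U_e\text{ and }\partial X_e\}.
\]
Sums and maxima over $e$ are taken over the orbits of oriented long edges.

\begin{lem}\label{half}
We have $\sum_e\ell_e(\mu)\le2\rk(\mu)$.
\end{lem}

\begin{proof}
Let $\ell_{e,M}(\mu)$ be the measure of the set of $S$ such that $e\subseteq X_S$ and $X_S\cap X_e$ has more than $M$ vertices. It is continuous in $\mu$ and is at least $\ell_e(\mu)$.

Remove the open long edges from $X_H/H$. For a component $c$, let $\deg c$ be the number of incident long half-edges. Then $2\rk(\eta_H)=\sum_c(\deg c-2\chi(c))$, where $\chi$ now denotes Euler characteristic. Every term is nonnegative, and it is at least $\deg c$ unless $c$ is a tree. At most $|\eta_H|/M$ components are trees with more than $M$ vertices. Thus $\sum_e\ell_{e,M}(\mu)\le2\rk(\mu)+2|\mu|/M$ for rational $\mu$, and hence for all $\mu$.
\end{proof}

\section{Unfolding a convergent sequence}\label{s:unfold}

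\begin{conv}\label{conv}
Let $T_n\in cv(F_N)$ converge to $T\in\cvb$. Choose $X$ and $f:X\to T$ so that the long edges of $X$ correspond bijectively under $f$ to the free edges of $T$, and the other edges map into their complement. To do so, replace each vertex of $\Sigma/F$ by a rose for its group, joined by a new edge to each incident half-edge. Choose $f_n:X\to T_n$ converging to $f$. Statements involving $n$ are meant for large $n$.

When an oriented long edge $e$ is under discussion, $o$ denotes its origin. We write $e(s)$ for the point of $e$ whose image is at distance $s$ from $f_n(o)$, and put $J(s)=f_n(e(s))$.
\end{conv}

The following hold for $s$ in any compact subinterval of $(0,|f(e)|)$.
\begin{itemize}
\item[(F1)] For every bounded $B\subseteq X$, we have $J(s)\notin f_n(B\smallsetminus e)$.
\item[(F2)] For every $1\neq a\in G_e$, the axis of $a$ lies in the component of $T_n\smallsetminus\{J(s)\}$ containing $J(0)$.
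\end{itemize}
The first follows from $f_n\to f$. For the second, note that
\[
d(J(s),aJ(s))-d(J(0),aJ(0))\to2s,
\]
so $J(s)$ is farther from the axis than $J(0)$ is.

\subsection{Intermediate trees}
Let $t=(t_e)$ be an invariant family of numbers with $0\le t_e<|f(e)|/2$. Remove from each long edge the open \emph{middle arc} between $e(t_e)$ and $\bar e(t_{\bar e})$, and let $X_e^t\supseteq X_e$ be the resulting components. Replace each of them by a copy of its image under $f_n$, and give each middle arc the length of its image. This produces a free simplicial tree $R_n^t$ and a factorization of $f_n$ as
\[
X\xrightarrow{\ \phi_n^t\ }R_n^t\xrightarrow{\ \pi\ }T_n .
\]
For $t=0$ we write $R_n$ and $\phi_n$. The map $\phi_n^t$ factors through $\phi_n$.

To compute $d(\phi_nu,\phi_nu')$, cut $[u,u']$ at the ends of its long edges and add the distances in $T_n$ between successive cut points. The sum tends to $d(fu,fu')$. Distances in $R_n^t$ lie between those in $R_n$ and those in $T_n$, so $\phi_n^t\to f$. The middle arcs and the semicontinuity of $V$ give
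\begin{equation}\label{volR}
\vol(T)-\sum_et_e\le\liminf V(\phi_n^t)\le\limsup V(\phi_n^t)\le\vol(T).
\end{equation}
In particular $\beta_r(\phi_n)\to\beta_r(f)$, and $\Phi(\phi_n,\mu_n)\to\ip T\mu$ whenever $\mu_n\to\mu$.

\begin{rem}\label{reduce}
The minimal subtrees of the $R_n$ belong to $cv(F_N)$. They converge to $T$, and their volumes and intersection numbers converge to those of $T$. Apply this to each term of a convergent sequence $(T_n,\mu_n)$ in $\cvb\times\SC$. A diagonal argument shows that, in studying the limits of $\vol(T_n)$ and $\ip{T_n}{\mu_n}$, we may assume that $T_n\in cv(F_N)$ and that $\mu_n$ is rational.
\end{rem}

For the rest of this section all $t_e$ are positive. Perturb them by amounts tending to $0$ so that the points $f_n(e(t_e))$ are generic, and lie in distinct orbits for distinct orbits of $e$. The point $p_e=\phi_n^t(e(t_e))$ then has a direction along the middle arc, a backward direction, and possibly a third direction $e^+$, which $\pi$ identifies with the first. These are the only pairs of directions at a point that $\pi$ identifies.

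Let $U_n^+(e)$ be the set of ends in the direction $e^+$, or the empty set if there is no such direction. Put
\[
A_n(e)=\{S:S\text{ meets both }U_e\text{ and }U_n^+(e)\}.
\]

\begin{prop}\label{loss}
If $\mu_n\to\mu$ are rational and $\vol(T_n)\to\vol(T)-\Delta$, then
\[
\limsup\bigl(\ip T\mu-\ip{T_n}{\mu_n}\bigr)\le2|\mu|\sum_et_e+\Delta\max_e\limsup\mu_n(A_n(e)).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{exist} and \eqref{volR}, the first term bounds the limiting difference between $\ip T\mu$ and $\Phi(\phi_n^t,\mu_n)$. Put $R=R_n^t$. It remains to compare the volumes of the quotients by $H$ of $R_H$, of $\pi(R_H)$ and of $(T_n)_H$.

Subdivide so that $\pi$ is simplicial. For $x\in T_n$ not a vertex, let $P=\pi^{-1}(x)$. Order the vertices of the hull of $P$, including the points of $P$, by the distance of their images from $x$. Break ties measurably and equivariantly. For nonempty $P'\subseteq P$, call a vertex a \emph{pass} of $P'$ if it is the greatest vertex of a segment joining two distinct points of $P'$.

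A vertex has at most two smaller neighbors, and has two only if it is some $p_e$ and they lie in the identified directions. Add the vertices in increasing order. The number of components meeting $P'$ drops by one exactly at the passes of $P'$, so there are $\#P'-1$ passes. Let $\omega_e$ be the measure of the set of $x$ for which $p_e$ is a pass of $P$. Then $\sum_e\omega_e=V(\phi_n^t)-\vol(T_n)$. A pass of $P\cap R_H$ is a pass of $P$ at which both identified directions lie in $R_H$. Hence the first difference of volumes is at most
\[
\sum_e\omega_e\,\eta_H(A_n(e))\le(\Delta+o(1))\max_e\eta_H(A_n(e)).
\]

For the second difference fix $M$. Two points of $X$ at distance at most $M$ with the same image in $T_n$ have the same image in $R$. Otherwise the segment between them would meet a middle arc, and its image would pass twice over part of the image of that arc, contrary to (F1).

Let $x=\pi(\tilde x)$ be generic, with $\tilde x\in R_H$ and $x\notin(T_n)_H$. Let $m(x)$ be the number of vertices of $X_H$ whose images are separated from $(T_n)_H$ by $x$. Some line of $X_H$ crosses $\tilde x$ an odd number of times under $\phi_n^t$. Its crossings of $x$ are paired as the ends of excursions of length at most $m(x)+1$. If $m(x)<M$, paired crossings have the same image in $R$, which contradicts oddness. So $m(x)\ge M$. By Proposition~\ref{bbt}, the integral of $m$ modulo $H$ is at most
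\[
\sum_{y\in X_H/H}d(f_ny,(T_n)_H)\le|\eta_H|\,V_0(f_n),
\]
the sum being over vertices. The second difference is thus at most $|\eta_H|V_0(f_n)/M$, and $M$ is arbitrary.
\end{proof}

\subsection{The sets $U_n^+(e)$}
Fix a visual metric on $\partial F$. A sequence of geodesics in $R_n$ starting at $\phi_n(o)$ is \emph{transverse} to $\theta\in X\cup\partial X$ if the lengths of their intersections with $[\phi_no,\phi_n\theta]$ tend to $0$.

\begin{prop}\label{struct}
The sets $U_n^+=U_n^+(e)$ accumulate only in $\partial X_e$. If $t_e=\max_{e'}t_{e'}$, the following also hold.
\begin{enumerate}
\item If $t_{e'}<t_e$ for all other orbits, then the diameter of $U_n^+$ tends to $0$.
\item The set $U_n^+$ is a union of boundedly many open sets whose diameters tend to $0$.
\item For $1\ne a\in G_e$, the set $U_n^+$ misses $\overline{\langle a\rangle U_e}$, and its projection to the axis of $a$ in $X$ has bounded cardinality.
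\item Rays from $\phi_n(o)$ to points $\zeta_n\in U_n^+$ are transverse to every vertex.
\end{enumerate}
\end{prop}

\begin{proof}
A ray in $X$ from $o$ to $U_n^+$ contains a point of $X_e^t\smallsetminus e$ with image $J(t_e)$. By (F1) these points leave every bounded set. This proves the first assertion.

Fix $0<\delta\le t_e/100$. Let $E_n$ be the set of ends whose rays from $\phi_n(o)$ begin with a copy of $J[0,\delta]$ inside $\phi_n(X_e)$. Call a long edge $e'\ne e$ leaving $X_e$ \emph{parallel} if $f_n(e'[0,t_{e'}])$ contains $J[\delta,t_e]$ with the same orientation. By (F1), parallel edges leave every bounded set. We claim that
\begin{equation}\label{cover}
U_n^+\subseteq E_n\cup\bigcup_{e'\text{ parallel}}U_{e'} .
\end{equation}
Indeed, consider the ray in $R_n$ from $\phi_n(o)$ to $\zeta\in U_n^+$. Its image in $R_n^t$ enters the direction $e^+$. If this happens within $\phi_n(X_e)$, which embeds in $T_n$, then $\zeta\in E_n$. Otherwise it happens on the initial part of an edge $e'$, with origin $o'$, and $\zeta\in U_{e'}$. Then either $[f_no,f_no']$ contains $J[0,\delta]$, so that $\zeta\in E_n$, or $e'$ is parallel.

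The origin of a parallel edge maps to within $3\delta$ of $\phi_n(o)$. Since $\delta$ is arbitrarily small, \eqref{cover} and (F1) give (4).

\emph{The set $E_n$.} Suppose it is nonempty. Let $D_n\subseteq R_n$ be the half-tree beyond the copy of $J(\delta/2)$ which contains $E_n$. Choose $r$ with $\beta_r(f)<\delta/2$. By Proposition~\ref{bbt}, for each vertex $y$ of the hull of $E_n$ in $X$, some vertex of $B(y,r)$ maps into $D_n$. So by (F1) this hull leaves every bounded set, and the diameter of $E_n$ tends to $0$.

Let $1\neq a\in G_e$. By (F2) the half-trees $a^jD_n$ are disjoint. If the hull of $E_n$ contains $y,ay,\dots,a^my$, then $B(y,r)$ has at least $m+1$ vertices. Hence the projection of $E_n$ to the axis of $a$ has bounded diameter.

\emph{The parallel edges.} If $e'$ is parallel or equal to $e$, then $J(s)=f_n(e'(s+\alpha))$ on $[\delta,t_e]$ for some $\alpha$ with $|\alpha|\le\delta$. Moreover $\alpha\le0$ if $e'$ is a translate of $e$. So a nontrivial element carrying one such edge to another has $J[\delta,t_e]$ in its axis, and has translation length at most $2\delta$. By (T3) these elements generate a cyclic group $\langle w\rangle\le G_e$, where $w=w_n$. If there are none, each orbit contains at most one parallel edge and the orbit of $e$ contains none.

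Otherwise choose $w$ to translate forward along $J$. Then $w^{+\infty}\in E_n$, and the parallel translates of $e$ have the form $w^je$ with $j>0$. By (F2), $w_n$ eventually commutes with no given $1\neq a\in G_e$. In particular $d(o,w_no)\to\infty$.

The parallel edges in one $F$-orbit have the form $w^je'$. Their projections to the axis of $w$ in $X$ are spaced $\|w\|_X$ apart. For all $j$ with at most one exception, the path from $o$ to $w^je'$ therefore follows one of the rays $[o,w^{\pm\infty})$ for a distance at least $d(o,wo)/2$. If $e'=e$ and $j>0$, it follows $[o,w^{+\infty})$ for that distance. With \eqref{cover} this proves (2). It also proves (1), because for small $\delta$ only translates of $e$ can then be parallel.

By (T2), the projection of the axis of $a$ to that of $w$ has length at most $\|w\|_X+\|a\|_X$. So all but boundedly many of the sets $w^jU_{e'}$ project to the axis of $a$ as one of $w^{\pm\infty}$ does, and each of the others projects to a single point. Finally, by (F2), the points $a^{\pm\infty}$ and the sets $a^jU_e$ with $j\neq0$ lie in the backward direction at $p_e$. This proves (3).
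\end{proof}

\section{The intersection form}\label{s:A}

\begin{proof}[Proof of Theorem~\ref{A}]
Existence is Proposition~\ref{exist}. Uniqueness, homogeneity and invariance follow from the density of rational currents. The limit points in the theorem are nonnegative because $\Phi$ is upper semicontinuous.

For the upper bound, we may assume by Remark~\ref{reduce} that we are in the setting of Proposition~\ref{loss}. If $T$ has no free edge, Proposition~\ref{exist}(3) suffices. Otherwise choose $e$ with $\ell_e(\mu)$ maximal. Put $t_e=s$, and $t_{e'}=s/2$ for all other orbits. Since $s>0$ is arbitrarily small, it is enough to show that
\begin{equation}\label{goal}
\limsup\mu_n(A_n(e'))\le\rk(\mu)\quad\text{for every }e' .
\end{equation}
If $e'$ is not in the orbit of $e$, then Proposition~\ref{struct} and \eqref{port} bound the left side by $\ell_{e'}(\mu)$. This is at most $\rk(\mu)$ by Lemma~\ref{half}.

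For $e$ itself, we may assume by Proposition~\ref{struct}(1) that $U_n^+(e)$ converges to a point $\xi\in\partial X_e$. The sets $A_n=A_n(e)$ accumulate only in
\[
A=\{S:\xi\in S,\ S\cap U_e\neq\emptyset\}.
\]
If $\xi$ is not periodic, then $\mu(A)\le\rk(\mu)$ by Lemma~\ref{ray}, and \eqref{goal} follows.

Suppose that $\xi=a^{+\infty}$, so that $a\in G_e$. Let $O$ be the open set of all $S$ which meet $a^jU_e$ for some positive $j$ and for some negative $j$. By Lemma~\ref{rec} and \eqref{port}, $\mu_n(A_n\smallsetminus O)\to0$. Let $q$ be the projection of $p_e$ to the axis of $a$ in $R_n^t$. By (F2) it lies in the backward direction at $p_e$. For $S\in A_n\cap O$, the hull of $S$ in $R_n^t$ thus branches both at $p_e$ and at $q$.

These two points lie in different orbits, since $\pi(q)$ is a branch point of $T_n$ and $\pi(p_e)$ is not. A core graph of $H$ has at most $2\rk(\eta_H)$ branch points. Therefore $2\mu_n(A_n\cap O)\le2\rk(\mu_n)$, which proves \eqref{goal}.

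It remains to prove optimality. Let $a,b,\dots$ be a basis of $F$. Let $T$ be the Bass--Serre tree with one vertex group $\langle a\rangle$ and a loop of length $1$ for each other generator. Represent the loop of $b$ by $a^nb$, and fold it in half. In the resulting tree $T_n$ it becomes an edge of length $1/2$ between the groups $\langle a\rangle$ and $\langle a^nb\rangle$. The fold changes the length only of cyclic words containing $(ba^nb)^{\pm1}$, so $T_n\to T$. Here $\Delta=1/2$. For $H=\langle a,b\rangle$ we have $\rk(\eta_H)=1$ and $\vol_T(H)-\vol_{T_n}(H)=1/2$.
\end{proof}

\begin{rem}\label{KNq}
The co-volume of $H$, in which all edges of $T_H$ are counted, equals $\vol_T(H)$ if $T$ has trivial arc stabilizers. For these trees the question of \cite{KN} has a positive answer. Otherwise some $a\neq1$ fixes an edge of $T$. If $H$ has finite index $m$ and $a\notin H$, then $\eta_H=m\eta_F$, while the co-volume of $H$ is less than $m$ times that of $F$. So co-volume has no linear extension, and must be replaced by free volume.
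\end{rem}

\section{Points of continuity}\label{s:B}

We keep Convention~\ref{conv}, and put $v=f(o)$.

\subsection{Ends lying over a point}

\begin{lem}\label{over}
\begin{enumerate}
\item If $\zeta_n\to\xi$ in $\partial F$ and the rays $[\phi_no,\zeta_n)$ are transverse to every vertex, then $\xi$ lies over $v$.
\item If $\xi$ lies over $v$, then $\xi\in\partial X_e$ and $F_\xi$ fixes $v$.
\item If $\xi$ lies over $v$ and is not periodic, then the rays $[\phi_no,\xi)$ are transverse to every vertex and to every end other than $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $\xi$ lies over $v$ if and only if $f(y_j)\to v$ for some points $y_j\to\xi$ of $X$. This forces $\xi\in\partial X_e$. Applying Proposition~\ref{bbt} to $\phi_n$ and $[o,y_j]$ and passing to the limit, we see that it is equivalent to
\begin{equation}\label{near}
d\bigl(v,f(B(y,r))\bigr)\le\beta_r(f)\quad\text{for all $r$ and all vertices }y\in[o,\xi).
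\end{equation}

(1) A vertex $y\in[o,\xi)$ lies on $[o,\zeta_n)$. So $\phi_n(B(y,r))$ comes within $\beta_r(\phi_n)$ of $[\phi_no,\zeta_n)$. By transversality, the nearest points of this ray are at distance $o(1)$ from $\phi_n(o)$. This gives \eqref{near}.

(2) If $\xi=a^{+\infty}$, then \eqref{near} shows that $\{a^{-j}v:j\ge0\}$ is totally bounded. So $a$ is elliptic. If $av\ne v$, the points of this orbit are equidistant by (T1), which is a contradiction.

(3) Suppose that the rays overlap $[\phi_no,\phi_nu]$ in length at least $4\delta>0$ infinitely often, for some vertex $u$. Choose $r$ with $\beta_r(f)<\delta$. Let $I$ be the part of $[v,fu]$ between distances $\delta$ and $3\delta$ from $v$. Apply Proposition~\ref{bbt} to $[u,\xi)$, pass to the limit, and combine the result with \eqref{near}. We obtain $I\subseteq f(B(y,r))$ for all distant vertices $y\in[o,\xi)$.

So there are $g_j\to\xi$ such that the arcs $g_j^{-1}I$ lie in one compact tree. After passing to a subsequence, all $g_jg_1^{-1}$ move the endpoints of $I$ by less than $|I|/20$. By (T3) they lie in a cyclic group. Then $\xi$ is periodic, a contradiction.

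Now let $\theta\ne\xi$ be an end, and choose a vertex $y$ between them. By Proposition~\ref{bbt}, the overlap of $[\phi_no,\xi)$ with $[\phi_no,\theta)$ exceeds by at most $\beta_r(\phi_n)$ its largest overlap with $[\phi_no,\phi_nu]$, for $u\in B(y,r)$. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{B}]
Suppose that the form is discontinuous at $(T,\mu)$. Apply Remark~\ref{reduce} and Proposition~\ref{loss}, with all $t_e$ equal and small. Along a subsequence, $\mu_n(A_n(e))$ is bounded away from $0$ for some $e$. By Proposition~\ref{struct}(2), we may assume that there are sets $U_n\subseteq U_n^+(e)$ converging to a point $\xi$, with
\[
\mu_n\{S:S\text{ meets both }U_e\text{ and }U_n\}\ge c>0 .
\]
By Proposition~\ref{struct}(4) and Lemma~\ref{over}(1), $\xi$ lies over $v$. The first condition of the theorem follows from \eqref{port}. If $F_\xi=1$ it implies the second, because $\xi\notin U_e$.

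Let $F_\xi=\langle a\rangle$ and $\xi=a^{+\infty}$. By Proposition~\ref{struct}(3), after decreasing $c$ and passing to a subsequence, we may assume that $U_n$ projects to a single vertex $a^{k_n}z$ of the axis of $a$. Here $z$ is fixed and $k_n\to+\infty$. The ends which project to $z$ and lie outside $\langle a\rangle U_e$ form a compact open set $O$ containing $a^{-k_n}U_n$. Translating by $a^{-k_n}$ and using \eqref{port}, we get
\[
\mu\{S:a^{-\infty}\in S,\ S\cap O\ne\emptyset\}>0 .
\]
By Lemma~\ref{rec} almost all of these $S$ contain $\xi$. This is the second condition.
\end{proof}

\subsection{Sliding and splicing}
Let $\epsilon>0$ be less than a tenth of the length of every free edge. Let $\rho_n$ be segments of length $\epsilon$ in $R_n$ which start at $\phi_n(o)$ and enter no translate of $e$ from its origin. Equivariantly delete the initial segment of $e$ of length $\epsilon$, and reattach the rest of $e$ at the far end of $\rho_n$. We get a free simplicial tree $R_n'$ and a map $R_n\to R_n'$ folding $e[0,\epsilon]$ onto $\rho_n$. Write $T_n'\in cv(F_N)$ for its minimal subtree.

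\begin{lem}[Sliding]\label{slide}
Suppose that the $\rho_n$ are transverse to every vertex and every periodic end. Then $T_n'\to T$. Moreover, for every current $\nu$,
\[
\ip{T_n'}{\nu}\le\Phi(\phi_n,\nu)-\tfrac\epsilon2\,\nu(A),
\]
where $A$ is the set of $S$ whose hull in $R_n$ contains $e\cup\rho_n$. If $\rho_n$ points to $w^{+\infty}$ for some $w\in G_e$ moving $\phi_n(o)$ by less than $\epsilon/2$, the inequality also holds with $e\cup we$ in place of $e\cup\rho_n$.
\end{lem}

\begin{proof}
Fix vertices $u,u'$, and cut $[\phi_nu,\phi_nu']$ along the translates of $e[\epsilon,2\epsilon]$. These arcs survive in $R_n'$. Up to fixed translations, a remaining piece can be shortened only if it joins $e(\epsilon)$ to a point in the image of a fixed ball, or to $he(\epsilon)$ for a fixed $h\ne1$. In the first case the loss is $o(1)$ by transversality to vertices. In the second it is $o(1)$ by transversality to $h^{\pm\infty}$ and the formula $d(z,hz)=\|h\|+2d(z,\operatorname{Axis}h)$. So $T_n'\to T$.

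By density it suffices to prove the inequality for $\nu=\eta_H$. Mark the segments $ge[\epsilon/2,\epsilon]$ with $g^{-1}\partial H\in A$. They form $\eta_H(A)$ orbits in $(R_n)_H$. Every marked point is identified in $R_n'$ with an unmarked point of $(R_n)_H$. This is immediate for the first choice of $A$. For the second, $ge(s)$ is identified with $gwe(s-\|w\|_{R_n})$, and we iterate. So the image of the unmarked part contains $(T_n')_H$.
\end{proof}

\begin{lem}[Splicing]\label{splice}
Let $L\subseteq X$ be the axis of $a$, let $gL\ne L$, and suppose that $\mu(L\cup e)>0$ and $\mu(L\cup gL)>0$. Let $l_n\to\infty$ and $l_n\le|k_n|\le2l_n$. Let $\gamma_n$ be the shortest path containing $e$ and $a^{k_n}ga^{l_n}e$. Then there are $\mu_n\to\mu$ with $\liminf\mu_n(\gamma_n)>0$.
\end{lem}

\begin{proof}
Write $l=l_n$. The positive constants $c_i$ below do not depend on $n$. Fix an edge $\sigma$ of $L$. The path $\gamma_n$ has length $O(l)$, and runs for at least $l-O(1)$ periods along each of $L$ and $a^{k_n}gL$. Choose a translate of $\sigma$ in the middle third of each run. There are at least $c_1l^2$ choices. Each divides $\gamma_n$ into three subpaths which overlap in the two chosen edges. By hypothesis each subpath has $\mu$-weight greater than some $c_2$.

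Choose $\lambda\eta_H$, tending to $\mu$ as $n\to\infty$, which gives all these subpaths weight greater than $c_2$. Pass to a subgroup of finite index and rescale $\lambda$. We may then assume that the core has girth greater than $|\gamma_n|$, and that the number $M$ of lifts of $\sigma$ is as large as we wish in terms of $n$. The product $\lambda M$ stays bounded.

Mark each lift of $\sigma$ independently with probability $1/l$, and permute the terminal vertices of the marked edges uniformly at random. The new graph immerses in $X/F$ and has no leaves. Let $\mu_n$ be $\lambda$ times the sum of the counting currents of its components.

Fix a division of $\gamma_n$. A lift of one subpath meets $O(l^2)$ lifts of another, so there are at least $\frac12(c_2/\lambda)^3$ triples of disjoint lifts. Such a triple becomes a lift of $\gamma_n$ if its four copies of the chosen edges are marked, its other edges are not, and the permutation takes two prescribed values. With probability close to $1$ at most $2M/l$ edges are marked, also conditionally on these marks. So the event has probability at least $c_3l^{-4}(M/l)^{-2}$.

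The resulting lift determines both the division and the triple. Hence the expected value of $\mu_n(\gamma_n)$ is at least
\[
\lambda\cdot c_1l^2\cdot\tfrac12(c_2/\lambda)^3\cdot c_3l^{-2}M^{-2}\ge c_4 .
\]
Since $\mu_n(\gamma_n)\le\lambda M$, some outcome has $\mu_n(\gamma_n)\ge c_4/2$ and at most $2M/l$ marked edges. For these outcomes the weight of any fixed finite subtree changes by $O(1/l)$, so $\mu_n\to\mu$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{B}]
Let $e$ and $\xi$ satisfy the two conditions, and take any sequence $T_n$ as in Convention~\ref{conv}. If $\xi$ is not periodic, let $\rho_n$ be the initial segment of $[\phi_no,\xi)$. By Lemmas~\ref{over} and~\ref{slide}, $T_n'\to T$ and $\limsup\ip{T_n'}\mu<\ip T\mu$.

Suppose that $F_\xi=\langle a\rangle$. Let $L$ and $L_n$ be the axes of $a$ in $X$ and $R_n$. Since $a$ fixes $v$, both $\tau_n=\|a\|_{R_n}$ and $d(\phi_no,L_n)$ tend to $0$. The first condition and Lemma~\ref{rec} give $\mu(L\cup e)>0$.

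\emph{Step 1: a second axis.} If $X_S$ contains a translate of $L$, let $Y_S$ be the hull of all such translates. For vertices $y,z$, let $m(y,z)$ be the measure of the set of these $S$ for which $y\in X_S$ projects to $z\in Y_S$. By invariance,
\[
\sum_{z\in X/F}\sum_ym(y,z)=\sum_{y\in X/F}\sum_zm(y,z)\le|\mu| .
\]
So almost surely the projection has finite fibers. As $X_S$ has no leaves, $X_S=Y_S$, and the ends of these translates are dense in $S$. By the second condition and countability, there is $g$ with $\mu(L\cup gL)>0$ such that an end of $gL$ lies outside $\overline{\langle a\rangle U_e}$. Inverting $a$ if necessary, we may take this end to be $ga^{+\infty}$.

\emph{Step 2: the exponents.} For large $l$, let $e_l$ be the first long edge on the path from $o$ through $ga^le$. It is not in $\langle a\rangle e$. If $ga^{+\infty}\notin\partial X_e$, it does not depend on $l$. Otherwise $g\in G_e$ and $e_l=ga^le$, whose origin maps to within $o(1)$ of $gL_n$. In both cases, by (T2), the projections of the edges $e_l$ to $L_n$ lie within $o(1)$ of a point $q_n$ independent of $l$.

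Choose $k_0=k_0(n)$ with $d(a^{k_0}q_n,\phi_no)\to0$, and put $m_n=\lceil\tau_n^{-1/2}\rceil$ and $l_n=|k_0|+m_n$. Let $I_n$ be the set of integers $k$ with $l_n\le|k|\le l_n+m_n$ having the sign of $k_0$, taken positive if $k_0=0$. Then $d(a^kq_n,\phi_no)\to0$ uniformly for $k\in I_n$.

\emph{Step 3: the segments.} After passing to a subsequence, there are two cases.

In the first, $e_{l_n}$ is not a translate of $e$, or its origin stays a definite distance from $L_n$. For small $\epsilon$, let $\rho_n^k$ be the initial segment of length $\epsilon$ of the geodesic from $\phi_n(o)$ through $a^ke_{l_n}$. For distinct $k\in I_n$ these edges have distinct projections to $L_n$, all within $o(1)$ of $\phi_n(o)$. So the segments overlap pairwise in length $o(1)$.

In the second, $e_{l_n}=h_ne$ with $h_n\in G_e\smallsetminus\langle a\rangle$, and its origin is within $o(1)$ of $L_n$. The elements $w=a^kh_n$, for $k\in I_n$, move $\phi_n(o)$ by $o(1)$, and no two of them commute. Let $\rho_n^k$ point to $w^{+\infty}$. By (T2) the pairwise overlaps are again $o(1)$, uniformly.

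For a given $\theta$, at most one $\rho_n^k$ overlaps $[\phi_no,\phi_n\theta]$ in more than the largest pairwise overlap. Since $\#I_n\to\infty$, we can choose $k_n\in I_n$ so that $\rho_n=\rho_n^{k_n}$ is transverse to all of the countably many vertices and periodic ends.

Take $\gamma_n$ and $\mu_n$ from Lemma~\ref{splice}. Every $S$ with $\gamma_n\subseteq X_S$ belongs to the set $A$ of Lemma~\ref{slide}, in its first or second form according to the case. Since $\Phi(\phi_n,\mu_n)\to\ip T\mu$, we obtain $(T_n',\mu_n)\to(T,\mu)$ and $\limsup\ip{T_n'}{\mu_n}<\ip T\mu$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{C}]
(1) The diffuse currents clearly form an invariant convex cone containing $Curr(F_N)$. Let $\mu$ be diffuse and $\xi\in\partial X_e$. The restriction of $\mu$ to two-point sets has reduced rank $0$, so by Lemma~\ref{half} it gives no mass to $\{S:\xi\in S,\ S\cap U_e\neq\emptyset\}$. Neither does the rest of $\mu$. Theorem~\ref{B} gives continuity.

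For density it suffices to approximate $\eta_H$ with $H$ non-cyclic. In each tree $gX_H$, for $gH\in F/H$, keep every edge independently with probability $s<1$. Let $\mu_s$ be the expected sum of the Dirac masses at the sets of ends of the components having at least two ends. For a path $\gamma$ we have $\mu_s(\gamma)\le s^{|\gamma|}\eta_H(\gamma)$, so $\mu_s$ is diffuse. Every half-tree of $X_H$ contains a boundedly subdivided binary tree. It therefore keeps a ray from its root with probability tending to $1$ as $s\to1$. Hence $\mu_s\to\eta_H$.

(2) We may assume that $T$ has a free edge. If $G_e=1$, no end lies over $v$. If $G_e\ne1$, some end does. Indeed, the volume of $\phi_n(X_e)/G_e$ tends to $0$ by \eqref{volR}. Slowly growing powers of short loops give $h_n\to\infty$ in $G_e$ which move $\phi_n(o)$ by $o(1)$. Lemma~\ref{over}(1) applies to a convergent subsequence of points $\zeta_n\in h_nU_e$.

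By Theorem~\ref{B}, the form is continuous along $\{T\}\times\SC$ if and only if $\overline{F_\xi U_e}=\partial F$ for all such pairs $(e,\xi)$. For necessity take $\mu=\eta_F$. This equality says that $F_\xi$ is transitive on the long edges leaving $X_e$. So the condition is that every nontrivial vertex group of $\Sigma$ be cyclic and transitive on the incident edges.

In that case, by minimality, each collapsed subtree of $T$ is spanned by a finite set or by one orbit of a cyclic group. By (T1) it is simplicial with trivial arc stabilizers. It contains no free edge, so it is a point, and $T=\Sigma$.
\end{proof}

\begin{rem}
The discontinuities cannot be removed by using another boundary for Outer space. By Section~\ref{s:A} and Remark~\ref{reduce}, there are $T_n\in cv(F_N)$ converging to some $T$ with $\Delta=1/2$. The functions $\ip{T_n}{\cdot}$ converge to $\ip T\cdot$ on the dense set of diffuse currents, but to a different value at $\eta_F$. So no subnet of them converges pointwise to a continuous function.
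\end{rem}

\end{document}
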